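# Lévy processes with a closed-form Wiener–Hopf factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The law of the supremum of a Lévy process is encoded in its Wiener–Hopf factors, which are rarely known explicitly. We determine all Lévy processes whose positive Wiener–Hopf factor is holonomic for every killing rate. The graph of the Laplace exponent must bound a finitely sheeted Riemann surface, and both factors are then finite products over its sheets. This yields processes with completely monotone jumps, exponential tails and infinite activity in both directions whose factors are elementary functions. The Variance Gamma, CGMY and Normal Inverse Gaussian processes lie outside the class. However, each of them can be approximated pathwise, with error $\exp(-cn/\ln n)$, by a process whose factors are products of $n$ algebraic terms.

*MSC:* Primary 60G51; secondary 30F10, 34M15, 41A20.

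*Keywords:* Lévy processes, Wiener–Hopf factorization, holonomic functions, Riemann surfaces, complete monotonicity, rational approximation.

## 1. Introduction

Anyone who uses a Lévy process $X$ as a model has to weigh realism against computability. The Variance Gamma (VG), CGMY and Normal Inverse Gaussian (NIG) processes jump infinitely often in both directions, and they describe asset returns well. Prices of barrier and lookback options, however, depend on the Wiener–Hopf factorization
$$\frac{q}{q-\psi(z)}=\phi_q^+(z)\,\phi_q^-(z),\qquad \psi(z):=\ln\mathbb E[e^{zX_1}],$$
and for these processes the factors are usually handled as integrals. For a hyperexponential process the factors are rational, but the jumps have finite activity. For this reason Jeannin and Pistorius [7], Crosby, Le Saux and Mijatović [2], and Hackmann and Kuznetsov [5] approximate processes of the first kind by processes of the second. The last of these papers shows that Padé approximants of $\psi$ achieve this, with exponential convergence of the exponents on compact sets.

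Behind this work lies a more basic question: *for which Lévy processes can the factorization be written down?* It is needed for all $q>0$, since laws at a fixed time are recovered by inversion in $q$. (For a single $q$ there are many examples; see [12].) Finite formulas are known when the jumps on one side have a rational transform [13], and for Doney's classes of stable processes [3]. Other cases lead to infinite products [9, 10] or to double gamma functions [8]. For completely monotone jumps there are integral representations [11, 20]. Kuznetsov and Peng [10] put forward the informal principle that explicit factorizations come from meromorphic continuation of $\psi$ to a half-plane, and they offer it as the reason why none has been found for VG or CGMY.

We answer the question when "written down" means *holonomic*, that is, satisfying a linear differential equation in $z$ with polynomial coefficients. This class contains the algebraic, hypergeometric, Bessel and error functions, and it is closed under sums and products.

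The idea can be seen in a simple case. Suppose that $\psi$ has one square-root branch point on each real half-axis. Continue it around the right one to obtain a second branch $\psi_1$, and suppose that $\psi_1$ is not branched on the left. Then in
$$q-\psi=\frac{(q-\psi)(q-\psi_1)}{q-\psi_1}$$
the numerator is single-valued in the right half-plane and the denominator is single-valued in the left one. After finitely many zeros and poles are moved, this is the Wiener–Hopf factorization. The same device works whenever $\psi$ extends to a finitely sheeted surface bounded by the imaginary axis (Theorem 1). Our main result, Theorem 2, says that *every* holonomic factorization arises in this way. It assumes nothing about the Lévy measure or about analytic continuation of $\psi$.

It follows that infinite activity and exponential tails do not stand in the way of an elementary factorization. Proposition 1 gives tempered stable-like processes, with arbitrary drift and a dense set of indices and skewness parameters, whose factors are elementary. To our knowledge these are the first such processes with exponential tails and infinite activity on both sides. The VG, CGMY and NIG processes themselves fail the criterion (Proposition 2), but they satisfy it after an exponentially small independent process is added (Theorem 3). For a dense set of CGMY indices this approximation converges even in total variation on path space.

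Section 2 contains the formula, the classification and the approximation theorem. Section 3 treats examples, and Section 4 compares our method with earlier ones. The classical results that we use are stated in the Appendix.

## 2. Main results

Let $X$ be a real Lévy process that is not identically zero. Its Laplace exponent $\psi$ is continuous on $i\mathbb R$ and satisfies $\operatorname{Re}\psi\le0$ there. Write $\mathbb C_\pm=\{z:\pm\operatorname{Re}z>0\}$. For an independent exponential time $e(q)$ of rate $q$, put
$$\phi_q^+(z)=\mathbb E\exp\Big(z\sup_{t\le e(q)}X_t\Big),\qquad \phi_q^-(z)=\mathbb E\exp\Big(z\inf_{t\le e(q)}X_t\Big).$$
We combine the two factors into one function, setting $\Phi_q:=\phi_q^+$ on $\mathbb C_-$ and $\Phi_q:=q/\phi_q^-$ on $\mathbb C_+$. By Theorem A in the Appendix, $\Phi_q$ is analytic in each half-plane and continuous up to its boundary, and
$$\Phi_q(z+0)=(q-\psi(z))\,\Phi_q(z-0),\qquad z\in i\mathbb R, \tag{1}$$
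$$\big|\ln|\Phi_q(z)|\big|\le C_q\ln(2+|z|). \tag{2}$$

**Definition 1.** A *spanning surface* for $X$ is a triple $(\Omega,Z,\Psi)$. Here $\Omega$ is a domain in a compact Riemann surface $\Sigma$, $Z$ is a nonconstant meromorphic function on $\Sigma$, and $\Psi$ is a meromorphic function on $\Omega$. We require the following.

(a) $\partial\Omega$ is a Jordan curve which $Z$ maps bijectively onto $i\mathbb R\cup\{\infty\}$. Near all but finitely many of its points, $\Omega$ coincides with $\{\operatorname{Re}Z>0\}$.

(b) Let $p_\infty$ be the point of $\partial\Omega$ where $Z=\infty$. Then $\Psi$ extends continuously to $\partial\Omega\setminus\{p_\infty\}$, where it equals $\psi\circ Z$.

(c) $\Psi(p)$ has no limit point in $\mathbb C_+$ as $p\to p_\infty$.

Preimages, zeros and poles are always counted with multiplicity. By (a), every point of $\mathbb C_-$ has the same number $d$ of $Z$-preimages in $\Omega$, and every point of $\mathbb C_+$ has $d+1$. We call $d$ the *rank*.

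### 2.1. The factorization formula

**Theorem 1.** *Let $(\Omega,Z,\Psi)$ be a spanning surface for $X$ and let $q>0$. Then $\Psi$ has finitely many poles and the equation $\Psi=q$ has finitely many solutions. Let $\eta_j$ and $\zeta_i(q)$ be the finite values of $Z$ at these poles and solutions. Then*
$$\Phi_q(z)=c(q)\,\frac{\prod_j(z-\eta_j)}{\prod_i(z-\zeta_i(q))}\prod_{p\in\Omega:\ Z(p)=z}\big(q-\Psi(p)\big),\qquad z\notin i\mathbb R, \tag{3}$$
*where the constant $c(q)$ is determined by $\phi_q^+(0)=1$.*

In rank zero $\phi_q^+$ is rational, and (3) is the formula of Lewis and Mordecki [13].

*Proof.* By (b) and (c), the map $\Psi:\Psi^{-1}(\mathbb C_+)\to\mathbb C_+$ is proper. Hence the number $n$ of solutions of $\Psi=q$ is finite and does not depend on $q$. Let $P_q(z)$ be the last product in (3), and put
$$Q_q(z)=\prod_i(z-\zeta_i(q)),\qquad h_q=\Phi_qQ_q/P_q.$$
When $z$ crosses the imaginary axis from left to right, its fibre in $\Omega$ gains one point, at which $\Psi=\psi(z)$. So $P_q$ has the same jump (1) as $\Phi_q$. By Morera's theorem, $h_q$ is analytic across the axis outside a discrete set.

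We need the following observation. Let $a\in\mathbb C$, and let $g\not\equiv0$ be meromorphic in $\Omega$. If $a\in i\mathbb R$, assume that $|g|$ is bounded above and below near the point of $\partial\Omega$ over $a$. Then, as $z\to a$,
$$\prod_{p\in\Omega:\ Z(p)=z}|g(p)|\asymp|z-a|^k, \tag{4}$$
where $k$ is the sum of the orders of $g$ at the points of $\Omega$ over $a$. This is seen by writing $Z-a=t^\nu$ in a local coordinate $t$ at each point of $\Sigma$ over $a$. The same holds at $a=\infty$, with $1/z$ in place of $z-a$.

Apply (4) to $g=(q-\Psi)/(1-\Psi)$, whose modulus is bounded above and below near the whole of $\partial\Omega$. Together with (2), this gives $\big|\ln|h_q/h_1|\big|\le C\ln(2+|z|)$. Thus $h_q/h_1$ is a zero-free entire function of polynomial growth, so it is constant.

Now let $q\to\infty$. For $z\in\mathbb C_-$ outside a countable set, $\Phi_q(z)\to1$ and $q^{-d}P_q(z)\to1$. Hence $h_1$ is a pointwise limit of constant multiples of the polynomials $Q_q$, whose degrees are at most $n$. It follows that $h_1$ is a polynomial on $\mathbb C_-$, and therefore on $\mathbb C$. Finally, (2) and (4) with $g=1-\Psi$ show that the order of $h_1$ at $a\in\mathbb C$ is the number of poles of $\Psi$ over $a$. So there are finitely many poles, and $h_1$ is a multiple of $\prod_j(z-\eta_j)$. ∎

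### 2.2. Classifying processes with holonomic factors

**Theorem 2.** *For a Lévy process $X$ that is not identically zero, the following are equivalent.*

(i) *The function $\phi_q^+$ is holonomic for every $q>0$.*

(ii) *$X$ has a spanning surface, and either its rank is zero or $\Psi$ is locally a holonomic function of $Z$.*

*Proof.* Holonomic germs form a ring that contains the rational functions, so (ii) implies (i) by Theorem 1.

Assume (i). For each $q$, fix a linear differential equation for $\phi_q^+$, and let $S_q\subset\mathbb C$ be its finite set of singular points. A *branch* of $\phi_q^+$ is a germ obtained from it by meromorphic continuation. Every branch solves the same equation. So its poles lie in $S_q$, and it can be continued along every path that avoids $S_q$. Put $S=S_1\cup S_2$, and call the components of $i\mathbb R\setminus S$ *intervals*.

*Step 1: continuing $\psi$.* Let $I$ be an interval. Since $\phi_1^+$ continues across $I$, the function $\psi_I:=1-1/(\phi_1^+\phi_1^-)$ is analytic immediately to the right of $I$. It has boundary values $\psi$, and it continues meromorphically along every path in $\mathbb C_+\setminus S$. Consider all germs $y$ obtained in this way, from all intervals. By (1) and Morera's theorem, $\Phi_q/(q-y)$ is a branch of $\phi_q^+$ for each such $y$ and each $q>0$.

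Suppose that there is only one such germ at each point. Then the germs make up a meromorphic function $\Psi$ on $\Omega_0:=\mathbb C_+\setminus S$, and all solutions of $\Psi=q$ lie in $S_q$. In this case we put $Z(z)=z$ and go directly to Step 5.

Otherwise there are at least two germs at every point. If $y\ne\tilde y$ are two of them, then $r_q=(q-\tilde y)/(q-y)$ is a quotient of two branches of $\phi_q^+$, and
$$\frac{r_1-1}{r_2-1}=\frac{2-y}{1-y}.$$
So $y$ is a rational expression in branches of $\phi_1^+$ and $\phi_2^+$. In particular, $y$ is a quotient of holonomic germs, and it continues meromorphically along every path in $\mathbb C\setminus S$.

Let $\mathcal R$ be the Riemann surface, possibly disconnected, of all germs obtained from the $\psi_I$ along such paths. Let $Z(y)$ be the base point of a germ $y$, and let $\Psi(y)$ be its value there. Then $Z:\mathcal R\to\mathbb C\setminus S$ is a covering with countable fibres $\mathcal R_z$. The germs of $\psi_I$ at the points of $I$ form an arc in $\mathcal R$. Let $\mathcal A$ be the union of these arcs, one over each interval.

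*Step 2: bounding the crossing numbers.* Fix $z\notin S\cup i\mathbb R$. Let $\ell$ be a polygonal path in $\mathbb C\setminus S$, transversal to $i\mathbb R$, which starts in $\mathbb C_-$ and ends at $z$. For $y\in\mathcal R_z$, take the lift of $\ell$ that *ends* at $y$. Let $n(\ell,y)$ be the number of its crossings of $\mathcal A$ from left to right, minus the number from right to left. For a given $\ell$, this is zero for all but finitely many $y$. Applying (1) at each crossing of the axis, we find that the continuation of $\phi_q^+$ along $\ell$ is
$$\Phi_q\,R_\ell(q),\qquad R_\ell(q):=\prod_{y\in\mathcal R_z}(q-y)^{-n(\ell,y)}. \tag{5}$$

The key point is that $R_\ell$ is rational in $q$. Regard it as an element of $\mathcal M(q)$, where $\mathcal M$ is the field of meromorphic germs at $z$. There is an integer $r$ such that the equation for $\phi_q^+$ has order $r$ for infinitely many $q$. For these $q$, the Wronskian in $z$ of any $r+1$ of the $R_\ell(q)$ vanishes. It therefore vanishes identically in $q$.

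The constants of the differential field $(\mathcal M(q),d/dz)$ are $\mathbb C(q)$. By the Wronskian criterion, all the $R_\ell$ lie in the $\mathbb C(q)$-span of finitely many of them, say $R_{\ell_1},\dots,R_{\ell_r}$. If the germ $y$ is nonconstant, no element of $\mathbb C(q)$ has a pole at $q=y$. Comparing the orders of the poles at $q=y$, we get
$$N(y):=\sup_\ell n(\ell,y)=\max_{1\le j\le r}n(\ell_j,y). \tag{6}$$
Thus $N$ is finite on the nonconstant germs of $\mathcal R_z$, and it is zero on all but finitely many of them.

*Step 3: finding the surface.* Since $\psi$ is continuous and nonconstant, some component $\mathcal R'$ of $\mathcal R$ consists of nonconstant germs. It contains an arc of $\mathcal A$. Appending a short segment, or its reverse, to the paths $\ell$ shows two things. The function $N$ extends to a locally constant function on $\mathcal R'\setminus\mathcal A$, and it increases by one across $\mathcal A$ from left to right.

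Also $N\ge0$ over $\mathbb C_-$. Every value of $N$ is taken in one of two fixed fibres, one over each half-plane. So by (6), $N$ has a maximum, and this maximum is at least $1$.

Let $\Omega_0$ be a component of $\mathcal R'\setminus\mathcal A$ on which the maximum is attained. By (6), it has finite numbers $d_\pm$ of sheets over $\mathbb C_\pm\setminus S$. By maximality, it does not lie on the left side of any arc. Hence, for every interval $I$, the difference $d_+-d_-$ equals $1$ if the arc over $I$ borders $\Omega_0$, and $0$ otherwise. At least one arc borders $\Omega_0$, because $\mathcal R'$ is connected. Therefore all of them do. Thus $\partial\Omega_0=\mathcal A$, and $\Omega_0$ lies on its right.

*Step 4: counting the solutions of $\Psi=q$.* Let $B$ be the set of $a\in\mathbb C\setminus S$ at which some germ of $\mathcal R_a$ has a pole, or two different germs have the same value. This set is countable, and so is $\Psi(Z^{-1}(B))$. Take $q>0$ outside the latter set, and suppose that $\Psi(y)=q$ for some $y\in\Omega_0$. Put $a=Z(y)$, so that $a\notin B$.

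Since $N(y)\ge1$, there is a path $\ell$ ending near $a$ for which $q-y$ occurs in (5) with a negative exponent. All other factors of $R_\ell(q)$ are finite and nonzero at $a$. By (2), the branch (5) is unbounded near $a$, so $a\in S_q$. Hence, for all but countably many $q>0$, the equation $\Psi=q$ has finitely many solutions in $\Omega_0$.

*Step 5: closing up the surface.* Consider the part of $\Omega_0$ over a small punctured disc around $a\in S\cup\{\infty\}$. If $a\notin i\mathbb R\cup\{\infty\}$, it is a finite union of punctured discs. Otherwise it consists of finitely many half-discs glued along radii, with exactly two radii left unglued. It is then a union of punctured discs and one sector, and a root of $Z-a$ (or of $1/Z$) maps this sector onto a half-disc.

Add the centres of all these discs and half-discs. We obtain a compact bordered Riemann surface whose border is mapped by $Z$ bijectively onto $i\mathbb R\cup\{\infty\}$. Let $\Omega$ be its interior and $\Sigma$ its double. By Schwarz reflection $Z$ is meromorphic on $\Sigma$, and (a) holds.

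*Step 6: behaviour of $\Psi$ at the added points.* Let $U_1\supset U_2\supset\cdots$ be open neighbourhoods shrinking to the set of added points. The sets $(0,\infty)\setminus\Psi(U_j\cap\Omega_0)$ are closed in $(0,\infty)$. By Step 1 or Step 4, they cover all but countably many points. By Baire's theorem, one of them contains a nondegenerate compact interval $J$. So $\Psi$ omits $J$ near the added points. By Picard's theorem, $\Psi$ is meromorphic at those which lie in $\Omega$.

Let $\omega$ be the harmonic measure of $J$ in $\mathbb C_+\setminus J$, extended by $1$ on $J$ and by $0$ outside $\mathbb C_+$. It is continuous on the sphere, subharmonic off $J$, and positive exactly on $\mathbb C_+$. Near an added boundary point, $\omega\circ\Psi$ is bounded and subharmonic, and it vanishes on the rest of the border because $\operatorname{Re}\psi\le0$. By Theorem C it tends to zero at that point. So $\Psi$ has no limit point in $\mathbb C_+$ there, which gives (c).

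If the added boundary point lies over a finite $a$, then $1/(1-\Psi)$ is bounded near it. Theorem C applied to $|1/(1-\Psi)-1/(1-\psi(a))|$ gives (b). Thus $(\Omega,Z,\Psi)$ is a spanning surface.

*Step 7: $\Psi$ is holonomic if $d\ge1$.* By (3) and (i), the function $P_q(z)=\prod_{Z(p)=z}(q-\Psi(p))$ is holonomic on $\mathbb C_-$ for every $q>0$. By interpolation, so are its coefficients as a monic polynomial in $q$. Its roots are local branches of $\Psi$, and by Step 1 they are quotients of holonomic germs. By Theorem B they are holonomic. Since $\Omega$ is connected, the same holds for every local branch of $\Psi$. ∎

**Corollary 1.** *Both $\phi_q^+$ and $\phi_q^-$ are holonomic for every $q>0$ if and only if $X$ has a spanning surface for which $\Psi$ is meromorphic on all of $\Sigma$. In that case $\psi$ and both factors are algebraic.*

*Proof.* Two meromorphic functions on a compact Riemann surface are algebraically dependent. So sufficiency and the last statement follow from (3).

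Conversely, take spanning surfaces for $X$ and for $-X$, and change the sign of $Z$ on the second. Glue them by identifying boundary points with equal values of $Z$. The result is a finite branched covering of the sphere, hence a compact Riemann surface. By Morera's theorem, the two functions $\Psi$ join into a function that is meromorphic off $p_\infty$. By (c) and the Casorati–Weierstrass theorem, it is meromorphic at $p_\infty$ too. ∎

### 2.3. Approximating by processes with algebraic factors

The three standard models have Laplace exponents
$$\begin{aligned}\text{VG:}\quad&\psi_0(z)-c_0\ln(M-z)-c_0\ln(G+z),\\ \text{CGMY:}\quad&\psi_0(z)+c_0\Gamma(-Y)\big[(M-z)^Y+(G+z)^Y\big],\\ \text{NIG:}\quad&\psi_0(z)-c_0\sqrt{(M-z)(G+z)},\end{aligned} \tag{7}$$
where $\psi_0$ is affine, $c_0,G,M>0$ and $Y\in(0,1)\cup(1,2)$. We treat them together under the following assumption.

**Assumption 1.** There are $\rho,\hat\rho>0$ such that $\mathbb E[e^{zX_1}]<\infty$ for $-\hat\rho<z<\rho$. There are also $A\ge\max(\rho,\hat\rho)$, $\gamma\in[0,2)$ and a real polynomial $\psi_0$ such that $F(w):=(\psi-\psi_0)(A\sin w)$ continues analytically from the positive imaginary axis to the half-plane $\operatorname{Im}w>0$, and
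$$|F(w)|\le C\,(1+1/\operatorname{Im}w)^C\,e^{C|\operatorname{Re}w|+\gamma\operatorname{Im}w}. \tag{8}$$

The identity
$$\sin a-\sin w=\tfrac1{2i}\,e^{-iw}\big(1-e^{i(w-a)}\big)\big(1+e^{i(w+a)}\big) \tag{9}$$
shows that all three models satisfy Assumption 1 with $\rho=M$ and $\hat\rho=G$. One can take $\gamma=Y$ for CGMY and $\gamma=1$ for the other two.

**Theorem 3.** *Let $X$ satisfy Assumption 1, and fix $b\in(0,\rho)$ and $\hat b\in(0,\hat\rho)$. For every large odd $m$ there is a Lévy process $V^{(m)}$, independent of $X$, such that $X^{(m)}=X+V^{(m)}$ has the following properties. The constant $C$ does not depend on $m$ or $T$.*

(i) *The Laplace exponent of $X^{(m)}$ is finite on $(-\hat b,b)$ and equals $\Psi_m\big(\sin(\frac1m\arcsin\frac zA)\big)$, where $\Psi_m$ is a rational function of degree at most $Cm\ln m$. Both Wiener–Hopf factors of $X^{(m)}$ are algebraic, and they are given by (3) with at most $Cm\ln m$ terms.*

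(ii) *For all $T>0$, we have $\mathbb E\sup_{t\le T}|X_t^{(m)}-X_t|^2\le CTe^{-m}$.*

*If $X$ is a CGMY process with $Y=2j/k$ and $k$ odd, then for large odd multiples $m$ of $k$ one can also choose $V^{(m)}$ so that* (i) *holds and*

(iii) *the total variation distance between the laws of $(X_t)_{t\le T}$ and $(X^{(m)}_t)_{t\le T}$ is at most $C\sqrt T\,e^{-m/2}$.*

Property (iii) controls all bounded measurable path functionals at once. For any hyperexponential approximation this distance equals one, since its paths have finitely many jumps.

The proof uses one auxiliary result. Put $a=\arcsin(b/A)$ and $\hat a=\arcsin(\hat b/A)$. Let $H_+=\{A\sin(a+iy)\}$ and $H_-=\{A\sin(-\hat a+iy)\}$, where $y\in\mathbb R$. These are branches of hyperbolas, and we orient them upwards. Define
$$W_\alpha(x)=(1+|x|^{-1-\alpha})\big(e^{-bx}\mathbf 1_{\{x>0\}}+e^{\hat bx}\mathbf 1_{\{x<0\}}\big).$$

**Lemma 1.** *Let $0<\alpha<2$. Suppose that $f$ is analytic on the closed region between $H_-$ and $H_+$, is real on the real axis, and satisfies $|f(z)|\le\varepsilon(1+|z|)^\alpha$. Then*
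$$f(z)=f(0)+f'(0)z+\int_{\mathbb R}(e^{zx}-1-zx)\,\kappa(x)\,dx,\qquad z\in i\mathbb R,$$
*where $\kappa$ is real and $|\kappa|\le C\varepsilon W_\alpha$, with $C=C(A,b,\hat b)$. If $f(z)=\cos(\theta+\alpha\arccos(z/A))$ with $\theta$ real, then*
$$\kappa(x)=\frac{\alpha K_\alpha(A|x|)}{\pi|x|}\Big(\sin\theta\ \mathbf 1_{\{x>0\}}-\sin(\theta+\pi\alpha)\,\mathbf 1_{\{x<0\}}\Big), \tag{10}$$
*where $K_\alpha$ is the modified Bessel function.*

*Proof.* By the residue theorem,
$$f(z)-f(0)-f'(0)z=\frac1{2\pi i}\Big(\int_{H_+}-\int_{H_-}\Big)\frac{z^2f(s)}{s^2(s-z)}\,ds.$$
For $s\in H_\pm$ we have $z^2/(s^2(s-z))=\pm\int_{\pm x>0}(e^{zx}-1-zx)e^{-sx}dx$. Since $|s|\le C|\operatorname{Re}s|$ on $H_\pm$, Fubini's theorem gives the representation, with
$$\kappa(x)=\frac1{2\pi i}\int_{H_\pm}e^{-sx}f(s)\,ds,\qquad \pm x>0.$$
For $x>0$ this is bounded by $C\varepsilon\int_{\mathbb R}e^{-bx\cosh y}(\cosh y)^{1+\alpha}dy\le C\varepsilon W_\alpha(x)$. The case $x<0$ is the same.

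To obtain (10), collapse $H_\pm$ onto the cuts $\pm[A,\infty)$. On their upper sides, at the points $\pm A\cosh y$, the imaginary part of $f$ equals $\sin\theta\,\sinh\alpha y$ and $\sin(\theta+\pi\alpha)\sinh\alpha y$ respectively. It remains to use
$$\int_0^\infty e^{-Ax\cosh y}\sinh(\alpha y)\,A\sinh y\,dy=\frac{\alpha K_\alpha(Ax)}{x},\qquad x>0. \tag{11}$$
∎

*Proof of Theorem 3.* Below, $C$ and $c$ are positive constants independent of $m$. We use the variables $z=A\sin w$ and $v=\sin(w/m)$.

Since $m$ is odd, $z=Z(v)$ is a polynomial of degree $m$. It maps $i\mathbb R$ bijectively onto itself, and $Z'>0$ there. If a Laplace exponent is a rational function $\Psi_m$ of $v$, then $\Psi_m(\infty)\notin\mathbb C_+$, so $(\mathbb C_+,Z,\Psi_m)$ is a spanning surface. The second sentence of (i) therefore follows from the first.

*Step 1: rational approximation in $v$.* Fix $\gamma<\beta_0<\beta<2$, and choose an integer $l$ with $\alpha:=2l/m\in[\beta_0,\beta]$. Fix $a'\in(a,\arcsin(\rho/A))$ and $\hat a'\in(\hat a,\arcsin(\hat\rho/A))$. By reflection, $F$ is analytic off the real axis and near $[-\hat a',a']$. Put
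$$g(v)=\frac{F(m\arcsin v)}{(1-v^2)^l},\qquad D=\{\sin(w/m):-\hat a\le\operatorname{Re}w\le a\}.$$
Let $\Lambda$ be the union of the four rays
$$\sin(a'/m)+te^{\pm i\pi/4},\qquad -\sin(\hat a'/m)-te^{\pm i\pi/4},\qquad t\ge0.$$
Let $\Delta\supset i\mathbb R$ be the closed region that they bound.

For $s\in\Delta$ and $w=m\arcsin s$, we have
$$|\operatorname{Re}w|\le m\pi/2,\qquad e^{|\operatorname{Im}w|/m}\le1+2|s|,\qquad |1-s^2|\ge c(1+|s|)^2.$$
Also $|\operatorname{Im}s|\le\sinh(|\operatorname{Im}w|/m)$. So if $|\operatorname{Im}w|$ is below a small constant, then $w$ is close to $[-\hat a',a']$, where $F$ is bounded. Otherwise we use (8). In both cases
$$|g(s)|\le e^{Cm}(1+|s|)^{-(\beta_0-\gamma)m},\qquad s\in\Delta. \tag{12}$$

The formula $\sin(x+iy)=\sin x\cosh y+i\cos x\sinh y$ shows that, for large $m$, every $v\in D$ satisfies
$$-\sin(\hat a/m)-\tfrac12|\operatorname{Im}v|\le\operatorname{Re}v\le\sin(a/m)+\tfrac12|\operatorname{Im}v|.$$
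Hence $D\subset\Delta$, and the point of $\Lambda$ with parameter $t$ is at distance at least $c(t+1/m)$ from $D$.

For $v\in D$, write $g(v)$ as the Cauchy integral of $g$ over $\Lambda$. By (12), the part with $t>R$ is at most $e^{-m}/2$ if $R$ is a large constant. Divide the rest of $\Lambda$ into $O(\ln m)$ segments, each shorter than the distance from its midpoint $s_j$ to $D$. On each segment, replace
$$\frac1{s-v}=-\sum_{n\ge0}\frac{(s-s_j)^n}{(v-s_j)^{n+1}}$$
by the first $Lm$ terms of the series. The error from each segment is at most $e^{Cm}2^{-Lm}$.

For a large constant $L$ we obtain a rational function $g_m$ of degree $O(m\ln m)$ with $|g_m-g|\le e^{-m}$ on $D$. After averaging $g_m(v)$ with $\overline{g_m(\bar v)}$, we may assume that it has real coefficients. Put
$$f(z)=(1-v^2)^l\big(g_m(v)-g(v)\big).$$
Then $\psi+f=\psi_0(Z(v))+(1-v^2)^lg_m(v)$ is rational in $v$. Since $|1-v^2|^l=|\cos(w/m)|^{2l}\le e^{\alpha|\operatorname{Im}w|}$, we have $|f(z)|\le Ce^{-m}(1+|z|)^\alpha$ between $H_-$ and $H_+$.

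*Step 2: restoring positivity.* By Lemma 1, $f-f(0)$ has Lévy–Khintchine form with a signed density bounded by $Ce^{-m}W_\alpha$. Consider
$$\chi(z)=1-\cos(\alpha w)+\frac z{b-z}-\frac z{\hat b+z}.$$
By (10) with $\theta=\pi-\pi\alpha/2$, this is a Laplace exponent whose Lévy density lies between $cW_\alpha$ and $CW_\alpha$, uniformly in $\alpha\in[\beta_0,\beta]$. It is rational in $v$ of degree $O(m)$, because $\cos(\alpha w)=\cos(2l\arcsin v)$ is a polynomial.

So for a large constant $C_1$ and any real $\mu$, the function
$$f(z)-f(0)+C_1e^{-m}\chi(z)+\mu z$$
is the Laplace exponent of a Lévy process $V^{(m)}$. This process has no Gaussian part, and its Lévy density satisfies $\nu_m\le Ce^{-m}W_\beta$. This proves (i). If $\mu$ is chosen so that $V^{(m)}$ has mean zero, Doob's inequality gives (ii).

*Step 3: total variation.* For the CGMY process, (9) gives
$$F(w)=c_1\cos(Yw)+O(e^{\gamma\operatorname{Im}w}),\qquad \gamma=\max(Y-1,0),$$
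where $c_1=4c_0\Gamma(-Y)(A/2)^Y\cos(\pi Y/2)$. As $Ym$ is an even integer, $\cos(Yw)$ is already a polynomial in $v$. So we may apply Steps 1 and 2 to $F(w)-c_1\cos(Yw)$. Since $\gamma<Y/2$, we may take $\beta<Y/2$.

Then $V^{(m)}$ has finite variation, and we choose $\mu$ so that it is the sum of its jumps. The paths of $X$ and $X^{(m)}$ are now given by the same measurable function of their Poisson processes of jumps. Let $\nu$ be the Lévy density of $X$, so that $\nu(x)\ge c|x|^{-1-Y}$ for $|x|\le1$. By Theorem D, the square of the total variation distance is at most
$$T\int\big(\sqrt{\nu+\nu_m}-\sqrt\nu\big)^2dx\le T\int_{|x|\le1}\frac{\nu_m^2}{\nu}\,dx+T\int_{|x|>1}\nu_m\,dx\le CTe^{-m}.$$
The last step uses $2\beta<Y$. ∎

## 3. Explicit examples

### 3.1. Example 1: Bessel-tempered stable processes

Let $\alpha\in(0,1)\cup(1,2)$, $C_\pm>0$ and $-A<z_0<A$. Consider the Lévy density
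$$\nu(x)=C_\pm\,e^{-z_0x}\,\frac{K_\alpha(A|x|)}{|x|},\qquad\pm x>0. \tag{13}$$
By (11), it is completely monotone on each half-line. Like the CGMY density, it has order $|x|^{-1-\alpha}$ at zero and exponential tails with two arbitrary rates.

**Proposition 1.** *Suppose that, for some integer $d\ge1$,*
$$C_+\sin((d+1)\pi\alpha)+C_-\sin(d\pi\alpha)=0. \tag{14}$$
*Let $X$ have Lévy density (13), with any drift and Gaussian coefficient, and possibly with hyperexponential jumps added. Put $u(z)=\arccos((z-z_0)/A)$ and $c=\pi C_+/(\alpha\sin(d\pi\alpha))$. Then*
$$\psi(z)=r(z)+c\cos\big(\alpha(d\pi+u(z))\big)$$
*with $r$ rational, and*
$$\phi_q^+(z)=B_q(z)\prod_{j=1}^d\Big[q-r(z)-c\cos\big(\alpha((d-2j)\pi+u(z))\big)\Big],$$
*where $B_q$ is the rational prefactor in (3).*

*Proof.* The formula for $\psi$ follows from (10) with $\theta=d\pi\alpha$, and exponential tilting.

Let $\Sigma$ be the sphere with coordinate $v=\cos(w/(d+1))$. Then $Z=z_0+A\cos(w-d\pi)$ is a polynomial in $v$. The function $\Psi=r(Z)+c\cos(\alpha w)$ is even in $w$, so it is meromorphic for $v\in\mathbb C\setminus(-\infty,-1]$. The points $w=d\pi+u(z)$ with $z\in i\mathbb R$, together with $v=\infty$, form a Jordan curve in $\Sigma$. Let $\Omega$ be the side that contains $v=1$. Then (a) and (b) hold.

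At infinity $|\cos(\alpha w)|\asymp|Z|^\alpha$, and $\alpha$ is not an integer. So $\Psi\to\infty$, and (c) holds. The points of $\Omega$ over $z\in\mathbb C_-$ are $w=(d-2j)\pi+u(z)$ for $1\le j\le d$. Now apply Theorem 1. ∎

When $C_+=C_-$, condition (14) says that $\alpha=2l/(2d+1)$ for an integer $l$. For every irrational $\alpha$, the ratios $C_-/C_+$ allowed by (14) are dense in $(0,\infty)$.

Doney's stable processes [3] are the untempered version. A strictly stable process with $\mathbb P(X_1>0)=\varrho$ has exponent proportional to $\xi^\alpha e^{i\pi\alpha(1/2-\varrho)}$ at $z=i\xi$, $\xi>0$. If $\alpha\ne1,2$ and $\alpha(\varrho+d)$ is an integer, a spanning surface is
$$\Omega=\Big\{|\arg v|<\tfrac{d+1/2}{d+1}\pi\Big\},\qquad Z=(-1)^dv^{d+1},\qquad \Psi=c\,v^{\alpha(d+1)},$$
with $c$ real. We may again add $r(Z)$ to $\Psi$. So Doney's factorization remains elementary when a drift, a Brownian motion or hyperexponential jumps are added.

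### 3.2. Example 2: The supremum at a fixed time

Let $X$ be the symmetric pure-jump process with Lévy density $\frac{2}{\sqrt3\,\pi}K_{2/3}(2|x|)/|x|$. By (10),
$$\psi(z)=2-2\cos\big(\tfrac23\arcsin(z/2)\big).$$
In the variable $v=2\sin(\frac13\arcsin(z/2))$ we have $Z=3v-v^3$ and $\Psi=v^2$, and we take $\Omega=\mathbb C_+$.

For $z\in\mathbb C_-$, let $u_1,u_2$ be the two roots of $u^3-3u=z$ with positive real part. The only point of $\Omega$ over $z$ is $u_1+u_2$, and the only solution of $\Psi=q$ is $\sqrt q$. Formula (3) becomes
$$\phi_q^+(z)=\frac{\sqrt q\,(\sqrt q+u_1+u_2)}{(\sqrt q+u_1)(\sqrt q+u_2)}.$$
The Laplace transform of $t\mapsto e^{u^2t}\operatorname{erfc}(u\sqrt t)$ is $1/(\sqrt q(\sqrt q+u))$. Hence
$$\mathbb E\exp\Big(z\sup_{s\le t}X_s\Big)=\frac{u_2\,e^{u_1^2t}\operatorname{erfc}(u_1\sqrt t)-u_1\,e^{u_2^2t}\operatorname{erfc}(u_2\sqrt t)}{u_2-u_1},$$
with the case $u_1=u_2$ understood as a limit.

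### 3.3. VG, CGMY and NIG processes

**Proposition 2.** *For each process in (7), $\phi_q^+$ is not holonomic when $q$ is large, and there is no spanning surface. For the VG process, and for the CGMY process with irrational $Y$, the function $\phi_q^+$ satisfies no algebraic differential equation over $\mathbb C(z)$, for any $q>0$. In particular, it is then not elementary.*

*Proof.* We work with germs at $0$. Let $\sigma$ and $\tau$ denote continuation around $M$ and around $-G$. They commute on the branches of $\psi$. Put $f_{j,k}=\sigma^j\tau^k(q-\psi)$ and $\phi=\phi_q^+$. By (1), $\tau$ fixes $\phi$ and $\sigma$ fixes $f_{0,0}\phi$. A direct computation gives
$$\tau\sigma^j\tau^{-1}\sigma^{-j}\phi=g_j\phi,\qquad g_j=\frac{f_{0,1}\,f_{j,0}}{f_{0,0}\,f_{j,1}}.$$
These commutators fix every $f_{j,k}$. So every finite product $\phi\prod_jg_j^{n_j}$ with $n_j\in\mathbb Z$ is a branch of $\phi$.

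Let $q\to\infty$. For CGMY, $q^2(g_1-1)$ tends to a nonzero multiple of $(M-z)^Y(G+z)^Y$. For NIG, $q(g_1-1)$ tends to a nonzero multiple of $\sqrt{(M-z)(G+z)}$. In both cases $g_1$ is nonconstant for large $q$. The branches $g_1^n\phi$ are then linearly independent, so $\phi$ is not holonomic.

Now take VG, or CGMY with irrational $Y$. We can write $f_{j,k}=\theta(z)(x_k(z)-\lambda_j)$. For VG, $\theta=1$ and $\lambda_j=-2\pi ijc_0$. For CGMY, $\theta=c_0\Gamma(-Y)(M-z)^Y$ and $\lambda_j=e^{2\pi ijY}$. The $\lambda_j$ are distinct, $x_0$ is nonconstant and $x_1\not\equiv x_0$. Moreover
$$\frac{g_j'}{g_j}=h(\lambda_j,z)-h(\lambda_0,z),\qquad h(\lambda,z)=\frac{x_0'(z)}{x_0(z)-\lambda}-\frac{x_1'(z)}{x_1(z)-\lambda}.$$
Choose points $z_1,z_2,\dots$ near $0$ such that each rational function $h(\cdot,z_n)$ has a pole at $x_0(z_n)$ which the earlier ones do not have. These rational functions are linearly independent, even on the infinite set $\{\lambda_j\}$. So the matrix $(h(\lambda_j,z_n))$ has infinite rank, and the $g_j'/g_j$ span an infinite-dimensional space.

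If $\phi$ satisfied an algebraic differential equation, so would $y=\phi'/\phi$. Say $Q(z,y,\dots,y^{(r)})=0$ for a nonzero polynomial $Q$. Choose linearly independent $h_0,\dots,h_r$ among the $g_j'/g_j$. The equation holds for $y+\sum n_ih_i$ for all integers $n_i$, hence for all complex $n_i$. At any $z$ where the Wronskian of the $h_i$ is nonzero, the $r$-jets of these functions fill $\mathbb C^{r+1}$. So $Q\equiv0$, a contradiction.

Finally, all exponents in (7) are holonomic. By Theorem 2, a spanning surface would make $\phi_q^+$ holonomic for every $q$. ∎

## 4. Concluding remarks

The closest analytic precedent for Theorem 2 is the work of Pakovich, Roytvarf and Yomdin [17] on Cauchy integrals of algebraic functions; see also [4]. Formula (5) is a multiplicative form of their combinatorial monodromy. For rational data, they relate algebraicity of moment generating functions to the condition of Wermer [22] and Harvey and Lawson [6] that a curve bounds a holomorphic chain. Definition 1 is a condition of the same kind.

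The difference is that here $\psi$ is only known to be continuous on a line. Its continuation and the finiteness of the surface have to be deduced, which is done by varying $q$. The shape of (3) is that of Weil's reciprocity law. A classification by differential properties was carried out for reflected Brownian motion in a wedge in [1], and the last part of Proposition 2 is in the tradition of Hölder and Ostrowski.

Theorem 3 follows the two-step plan of [5]: approximate the exponent, then make sure that the result is again an exponent. The approximation is by Runge's method, in a variable that unfolds many sheets around infinity. Rational approximation at a branch point is typically only root-exponential [16]. Nakatsukasa and Trefethen [15] showed that multivalued approximants can converge almost exponentially, and Theorem 3 realizes this effect within the class of solvable Lévy processes. The trigonometric substitution is familiar from the theory of diffraction by a wedge.

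Our results have limits. Gamma functions are not holonomic, so Theorem 2 does not classify factorizations of the type found in [8, 9]. For NIG, and for CGMY with rational $Y$, we have excluded holonomic formulas only. Unlike the method of [5], Theorem 3 does not cover every process with completely monotone jumps, and its approximants need not have such jumps. We have not tested their numerical performance.

## Appendix: Wiener–Hopf factors, holonomic functions and Poisson processes

**Theorem A** ([21], Section 45). *For every Lévy process, $\phi_q^+\phi_q^-=q/(q-\psi)$ on $i\mathbb R$, and*
$$\phi_q^\pm(z)=\exp\int_0^\infty t^{-1}e^{-qt}\,\mathbb E\big[e^{zX_t}-1;\ \pm X_t>0\big]\,dt,\qquad\pm\operatorname{Re}z\le0.$$

The Lévy–Itô decomposition gives $\mathbb E\min(2,|X_t|)\le C\sqrt t$. So the expectation above has modulus at most $\min(2,C(1+|z|)\sqrt t)$, and (2) follows.

**Theorem B** ([18], Chapter 1). *Holonomic meromorphic germs at a point form a ring which is integrally closed in its field of fractions.*

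Indeed, after a small shift of the base point, finitely many such germs lie in one Picard–Vessiot ring over $\mathbb C(z)$. This ring is a smooth domain, hence integrally closed, and all its elements are holonomic ([18], Corollaries 1.30 and 1.38).

**Theorem C** (Lindelöf). *Let $u\ge0$ be bounded and subharmonic in a half-disc, and continuous up to the diameter except possibly at the centre. If $u$ tends to zero at the centre along the diameter, then it does so from within the half-disc.*

This follows from the extended maximum principle ([19], Section 3.6). One compares $u$ with $\varepsilon$ plus a multiple of the harmonic measure of a small semicircle.

**Theorem D** ([14]). *The Hellinger affinity of two Poisson point processes with intensity densities $\lambda_1$ and $\lambda_2$ is $e^{-H/2}$, where $H=\int(\sqrt{\lambda_1}-\sqrt{\lambda_2})^2$. Consequently their total variation distance is at most $\sqrt H$.*
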